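\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\nX}{\check{X}}
\newcommand{\nY}{\check{Y}}
\newcommand{\nL}{\check{\Lambda}}
\newcommand{\Uqt}{U_q^{\tau}}
\newcommand{\pH}{{+}\mathrm{HNSTC}}
\newcommand{\col}[3]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_{#3}}
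\newcommand{\h}[1]{\mathbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grin}{in}

\title[Curves and two-row Kronecker coefficients]{Curves and the global crystal basis for two-row Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kronecker problem, canonical basis, quantum group, graphical calculus}

\begin{document}

\begin{abstract}
When $\lambda$ and $\mu$ have at most two rows, the Kronecker coefficient $g_{\lambda\mu\nu}$ is a branching multiplicity from $GL_4$ to $GL_2\times GL_2$. Blasiak, Mulmuley, and Sohoni proved that a $q$-analog $\nX_\nu$ of the restricted module has a global crystal basis, made of classes of nonstandard tabloids, whose highest weight elements count these coefficients.

We give a short proof of their theorem, including its integral, graded, and $\cS_2$-equivariant parts. We read a tabloid as a system of disjoint plane curves and attach to it a monomial with one factor for each curve. This monomial respects the defining relations of $\nX_\nu$ and separates the basis elements of each weight. It replaces both the bijection with semistandard tableaux and the case analysis of the Chevalley generators in the original proof.
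\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The two-row Kronecker problem}
For a partition $\lambda$ of $r$, let $M_\lambda$ be the corresponding irreducible representation of the symmetric group $\cS_r$. The Kronecker coefficients are the numbers
\[
g_{\lambda\mu\nu}=\dim\Hom_{\cS_r}(M_\nu,M_\lambda\otimes M_\mu).
\]
This paper concerns the \emph{two-row case}, where $\lambda$ and $\mu$ have at most two parts. Here $g_{\lambda\mu\nu}$ vanishes unless $\nu$ has at most four parts. By Schur--Weyl duality, it is the multiplicity of the $GL_2\times GL_2$-irreducible of highest weight $(\lambda,\mu)$ in the Schur module $X_\nu$ of $X=\QQ^2\otimes\QQ^2$.

Explicit formulae in this case are due to Remmel and Whitehead \cite{RW}, Rosas \cite{Rosas}, and Briand, Orellana, and Rosas \cite{BOR}, and a positive one to Blasiak, Mulmuley, and Sohoni \cite{BMS}. More recently, Fei and Xue \cite{FX} obtained a polyhedral formula from a cluster structure, Lauda and Panova \cite{LP} gave a positive rule that needs only one two-row partition, and Guo, Kang, and Xiong \cite{GKX} described all Kronecker coefficients by a recursive selection of colored tableaux. The main theorem of \cite{BMS} asserts more than such a count: it produces a canonical basis of a quantization of $X_\nu$.

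\subsection{The theorem of Blasiak, Mulmuley, and Sohoni}
Adapting a construction of Adsul, Sohoni, and Subrahmanyam \cite{ASS}, the authors of \cite{BMS} define a $U_q(\gl_2\oplus\gl_2)$-module $\nX_\nu$ by generators and relations. The generators are called nonstandard tabloids. Certain local moves group rescaled tabloids into classes, and among these classes the \emph{positive honest} ones form a set $\pH(\nu)$. All of these objects are defined in \S\ref{s module}.

\begin{theorem}[\cite{BMS}]\label{t intro}
For every partition $\nu$ with at most four parts, $\pH(\nu)$ is an upper global crystal basis of $\nX_\nu$, and it has exactly $g_{\lambda\mu\nu}$ highest weight elements of weight $(\lambda,\mu)$.
\end{theorem}

The full statement \cite[\S15.7]{BMS} also treats an integral form, a filtration, the specialization at $q=1$, and the symmetry that exchanges the two copies of $\gl_2$. We prove all of it as Theorem \ref{t main}.

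The only earlier proof that we know of is the original one, in Chapters 15--17 of \cite{BMS}. It has two long steps. The first is linear independence, which is proved by counting. The least member of each class is shown to satisfy thirteen conditions, the tabloids satisfying them are put in bijection with semistandard tableaux, and a flatness argument supplies the dimension of $\nX_\nu$. The second is a degree bound on the structure constants of the Chevalley generators, which is read off from a list of 54 subcases.

\subsection{Tabloids as systems of curves}
A tabloid has two arc diagrams, one for each copy of $\gl_2$. If we draw one above a line and the other below it, they join up into disjoint curves. Each relation of $\nX_\nu$ then has a very simple effect on the sequence of column heights met by a curve, such as exchanging two neighboring entries or cancelling two equal ones. In particular, the set of heights that a curve meets an odd number of times does not change. Recording this set and a sign for each curve gives a linear map $\Phi$ from $\nX_\nu$ to a polynomial ring.

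The map $\Phi$ takes care of both long steps. A short planarity argument shows that distinct elements of $\pH(\nu)$ of the same weight go to distinct monomials, so they are linearly independent. For the structure constants, each lower term in the action of a Chevalley generator joins two ends of curves. If these ends belong to one curve, $\Phi$ shows that the result is zero. If they belong to two curves, $\Phi$ shows that it is zero or a basis element up to sign. This is the required bound.

The definitions in \S\ref{s module}, including the two arc diagrams, are those of \cite{BMS}, and they rest on the graphical calculus of Frenkel and Khovanov \cite{FK}. We also follow \cite{BMS} in outline in three short steps, which we prove in full: the derivation of the moves (M5) and (G2) from the two-column relations, the identification of the module at $q=1$, and the passage from a degree bound to a crystal lattice. The ingredients of $\Phi$ have precedents in skein theory. A closed curve is evaluated as in the Kauffman bracket \cite{Kau}, a returning arc as in L\^e's stated skein algebras \cite{Le}, and columns of height two behave much like the decorations on Temperley--Lieb diagrams in \cite{MS,Green}.

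No result of \cite{BMS} is used in the proofs. Besides elementary facts about $U_q(\gl_2)$, we need only classical representation theory: Schur--Weyl duality, the Pieri and Clebsch--Gordan rules, and the presentation of Schur modules from \cite{ABW}.

\subsection{Organization}
Section \ref{s notation} fixes conventions and develops the little graphical calculus that we need. In \S\ref{s module} we define $\nX_\nu$ and $\pH(\nu)$ and show that the latter spans. Section \ref{s honest} contains the planarity argument. In \S\ref{s basis} we construct $\Phi$ and prove the main theorem, and in \S\ref{s formula} we read off a positive generating function for two-row Kronecker coefficients.

\section{Notation and conventions}\label{s notation}
Here we recall upper based modules and the arc diagrams of \cite{FK}. Our conventions agree with those of \cite{BMS}.

\subsection{General notation}
Let $K=\QQ(q)$ and $\bA=\ZZ[q,q^{-1}]$, and let $K_\infty\subseteq K$ be the local ring of functions regular at $q=\infty$. Put
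\[
[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \delta=-[2],\qquad R=\QQ[q,q^{-1},\delta^{-1}].
\]
An $R$-module $N$ has a specialization $N|_{q=1}=\QQ\otimes_RN$.

Let $E,F$ be the Chevalley generators of $U_q(\gl_2)$ and $t$ the Cartan element of the simple coroot. The coproduct is given by
\[
\Delta(E)=E\otimes t^{-1}+1\otimes E,\qquad \Delta(F)=F\otimes1+t\otimes F.
\]
We take the natural representation over $R$: it is $V=Rv_1\oplus Rv_2$, with $Fv_1=v_2$, $Ev_2=v_1$, $tv_1=qv_1$, and $tv_2=q^{-1}v_2$. Let $W=Rw_1\oplus Rw_2$ be the natural representation of a second copy of $U_q(\gl_2)$. We write $E_V,F_V$ and $E_W,F_W$ for the generators of the two copies.

The algebra $\Uqt$ is obtained from $U_q(\gl_2\oplus\gl_2)$ by adjoining an involution $\tau$ that exchanges the two copies and acts diagonally on tensor products. Its classical counterpart is $U^\tau=U(\gl_2\oplus\gl_2)\rtimes\cS_2$.

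\subsection{Upper based modules}
The upper Kashiwara operators $\tilde E,\tilde F$ of a finite-dimensional $U_q(\gl_2)$-module are defined as follows \cite[\S3.1]{Kas}. Given a weight vector $u_0$ with $Eu_0=0$ and $tu_0=q^lu_0$, set
\begin{equation}\label{e string}
u_{n+1}=\frac{1}{[l-n]}Fu_n\qquad(0\le n<l).
\end{equation}
Then $\tilde Fu_n=u_{n+1}$ and $\tilde Eu_n=u_{n-1}$, where $u_{-1}=u_{l+1}=0$.

\begin{definition}\label{d based}
Let $N$ be a finite-dimensional $\Uqt$-module over $K$ with polynomial weights, and let $B$ be a basis of $N$. The pair $(N,B)$ is an \emph{upper based $\Uqt$-module} if the following hold, (b)--(d) for both copies of $U_q(\gl_2)$.
\begin{enumerate}[label=(\alph*)]
\item $B$ consists of weight vectors.
\item $\bA B$ is stable under the divided powers of $E$ and $F$.
\item The matrices of $E$ and $F$ in the basis $B$ are invariant under $q\mapsto q^{-1}$.
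\item The lattice $L=K_\infty B$ is stable under $\tilde E$ and $\tilde F$. Modulo $q^{-1}L$, these operators map $B$ to $B\cup\{0\}$, and $\tilde Fb=b'$ if and only if $b=\tilde Eb'$, for $b,b'\in B$.
\item $\tau B\subseteq\pm B$, and $\tau b=\pm b$ for each highest weight $b\in B$ of weight $(\lambda,\lambda)$.
\end{enumerate}
Here $b$ is \emph{highest weight} if $\tilde E_Vb$ and $\tilde E_Wb$ lie in $q^{-1}L$. Conditions (a)--(d) make $B$ an \emph{upper global crystal basis} of $N$.
\end{definition}

\subsection{Arc diagrams}
In a word $\h k\in\{1,2\}^n$, treat each $2$ as an opening bracket and each $1$ as a closing bracket, and join matched positions by \emph{arcs}. The other positions are \emph{free}. The arcs do not cross, no arc encloses a free position, and the free letters read $1^a2^b$. Every diagram with these three properties comes from exactly one word.

Let $c=v_2\otimes v_1-q^{-1}v_1\otimes v_2$, which is killed by $E$ and $F$ and fixed by $t$. Let $c_{\h k}\in V^{\otimes n}$ be the tensor with a copy of $c$ on each arc and with $v_{k_i}$ in each free position $i$. The $c_{\h k}$ are unitriangular with respect to the tensor monomials. They therefore form a basis with the same $\bA$-span, and this span is stable under divided powers. By construction,
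\begin{equation}\label{e insert}
\text{inserting $c$ at some place in $c_{\h k}$ amounts to inserting $21$ at that place in $\h k$.}
\end{equation}
Define an operator $e$ on $V\otimes V$ by $e(x\otimes y)=\langle x,y\rangle c$, where $\langle v_1,v_2\rangle=1$, $\langle v_2,v_1\rangle=-q$, and $\langle v_i,v_i\rangle=0$. We use the same notation for $W$.

\begin{lemma}[{cf.\ \cite[\S2]{FK}}]\label{l calculus}
Let $\h k$ be a word with free letters $1^a2^b$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\cF_j$ change the $j$-th free $1$ from the left to a $2$, and let $\cE_j$ change the $j$-th free $2$ from the right to a $1$. Then
\[
Fc_{\h k}=\sum_{j=1}^a[j]\,c_{\cF_j\h k},\qquad Ec_{\h k}=\sum_{j=1}^b[j]\,c_{\cE_j\h k}.
\]
\item Apply $e$ to two adjacent positions of $c_{\h k}$. If they are joined by an arc, the result is $\delta c_{\h k}$. If they are free and carry equal letters, it is $0$. Otherwise it is the basis vector in which the two positions are joined, and in which, if one of them was on an arc, the far end of that arc takes over the arc or free letter of the other.
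\end{enumerate}
\end{lemma}
\begin{proof}
Inserting $c$ commutes with $E$ and $F$, so in (a) we may assume $\h k=1^a2^b$. Let $m_j$ be the tensor monomial of the word $\cF_j\h k$, and let $m_{a+1}=0$. Then $Fc_{\h k}=\sum_jq^{j-1}m_j$ and $c_{\cF_j\h k}=m_j-q^{-1}m_{j+1}$. The formula follows from $[j]-q^{-1}[j-1]=q^{j-1}$. The computation for $E$ is the same.

Part (b) follows from $e(c)=\delta c$ and the identities
\[
(\langle\,,\rangle\otimes1)(x\otimes c)=x=(1\otimes\langle\,,\rangle)(c\otimes x)\qquad(x\in V).\qedhere
\]
\end{proof}

Note that $\cF_a$ and $\cE_b$ only change a free letter. Every other $\cF_j$ or $\cE_j$ adds an arc between two consecutive free positions. None of them removes an arc.

\section{The module $\nX_\nu$ and its tabloids}\label{s module}
In this section we restate the definitions of \cite[Chapters 14--15]{BMS} and describe the relations of $\nX_\nu$ in terms of curves. Throughout, $\nu$ is a partition of $r$ with at most four parts, and $n_j$ is the number of its columns of height $j$.

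\subsection{Nonstandard tabloids and their curves}
The $q$-analogs of the exterior powers of $X$ are
\[
\nL^1=V\otimes W,\qquad \nL^2=(V^{\otimes2}/Rc)\oplus(W^{\otimes2}/Rc),\qquad \nL^3=V\otimes W,\qquad\nL^4=R.
\]
They are twisted by determinant characters so that each weight of $\nL^j$ is a pair of compositions of $j$. The twists do not affect $E$, $F$, or $t$, and we suppress them. The element $\tau$ acts by interchanging $V$ and $W$, with an extra factor $-1$ on $\nL^3$ and $\nL^4$. Set
\[
\nY=(\nL^4)^{\otimes n_4}\otimes(\nL^3)^{\otimes n_3}\otimes(\nL^2)^{\otimes n_2}\otimes(\nL^1)^{\otimes n_1}.
\]

A \emph{column} is one of the symbols
\[
\col{\cdot}{\cdot}{4},\qquad\col kl3,\qquad\col{kk'}{\cdot}2,\qquad\col{\cdot}{ll'}2,\qquad\col kl1,
\]
with letters in $\{1,2\}$ and $kk',ll'\ne21$. The subscript is its \emph{height}, and the positions of its letters are its \emph{legs}. The two kinds of height-two columns have \emph{type} $V$ and $W$, respectively. A \emph{(nonstandard) tabloid} $T$ of shape $\nu$ is a sequence of columns of weakly decreasing height, $n_j$ of them of height $j$. The columns of height $j$ form \emph{block} $j$. Reading the upper letters of $T$ gives its $V$-word $\h k$, and reading the lower letters gives its $W$-word $\h l$.

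The types of the height-two columns of $T$ select a direct summand of $\nY$, which is a quotient of some $V^{\otimes a}\otimes W^{\otimes b}$. We identify $T$ with the image of $c_{\h k}\otimes c_{\h l}$ in this summand. By \eqref{e insert}, the kernel of the quotient map is spanned by those $c_{\h k}\otimes c_{\h l}$ that have $21$ in a column of height two. So the tabloids are a basis of $\nY$, and Lemma \ref{l calculus} applies to them if an expression containing such a column is read as $0$. If $\bar T$ is the tabloid with upper and lower letters exchanged, then
\begin{equation}\label{e tau}
\tau T=(-1)^{n_3+n_4}\,\bar T=(-1)^{\nu_3}\,\bar T.
\end{equation}

Now mark the columns of $T$ as points on a horizontal axis. Draw the arcs of the $V$-word above the axis and those of the $W$-word below it, and extend the free legs vertically. Each column of height at most three has two legs, so we obtain a system of disjoint \emph{curves}; see Figure \ref{f curves}. A curve crosses the axis at columns of heights one and three, and touches it at columns of height two. It is either \emph{closed}, in which case it has at least two columns, or \emph{open}, with two free legs as its ends.

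The \emph{itinerary} of a curve is the sequence of heights along it, written in bold. To fix a direction, list the upper free legs from left to right and then the lower ones, and read an open curve from its earlier end. The itinerary of a closed curve is defined up to rotation and reversal.

The \emph{degree} $\deg T$ is $n_4$ plus the number of closed curves with exactly two columns. The \emph{scaled tabloid} of $T$ is $\hat T=\delta^{-\deg T}\,T$.

\subsection{Moves and tabloid classes}
We write $P(kk')$ for any of the pairs of columns
\[
\col k23\col{k'}13,\qquad\col{k2}{\cdot}2\col{1k'}{\cdot}2,\qquad\col k21\col{k'}11,
\]
or for one of these with upper and lower letters exchanged. These are all the ways in which two adjacent columns of equal height can be joined by an arc. The pair $P(21)$ is a closed curve. We call it an \emph{invariant} and denote it by $I_j$, where $j$ is its height.

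A \emph{move} replaces some consecutive columns of a tabloid. The \emph{degree-preserving moves} are
\begin{align}
\col{kk'}{\cdot}2\col{\cdot}{ll'}2&\longleftrightarrow\col{\cdot}{ll'}2\col{kk'}{\cdot}2,\tag{M1}\\
\col{k2}{\cdot}2\col1l1&\longleftrightarrow\col{\cdot}{l2}2\col k11,\tag{M2}\\
\col2l3\col{1k}{\cdot}2&\longleftrightarrow-\col k23\col{\cdot}{1l}2,\tag{M3}\\
\col{22}{\cdot}2\col{11}{\cdot}2&\longleftrightarrow\col{\cdot}{22}2\col{\cdot}{11}2,\tag{M4}\\
\col klj\,I_j&\longleftrightarrow I_j\,\col klj\qquad(j=1,3),\tag{M5}
\end{align}
and the \emph{graded moves} are
\begin{gather}
P(11)\longrightarrow0,\qquad P(22)\longrightarrow0,\qquad P(12)\longrightarrow P(21),\tag{G1}\\
\col223\,\underbrace{I_2\cdots I_2}_{m}\,\col111\longrightarrow0\qquad(m\ge0).\tag{G2}
\end{gather}

The moves (M1)--(M5) change the two words only by inserting and deleting factors $21$. Hence they preserve the curves, together with their ends and end letters, and they preserve degree and weight. Their effect on itineraries is as follows.
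\begin{equation}\label{e slide}
\parbox{.85\textwidth}{The move (M2) exchanges an adjacent $\h2$ and $\h1$ in one itinerary, and (M3) exchanges an adjacent $\h2$ and $\h3$. The other three change no itinerary.}
\end{equation}

\begin{definition}\label{d honest}
Let $\equiv$ be the equivalence relation on signed tabloids $\pm T$ generated by (M1)--(M5). A class is \emph{honest} if it contains no pair $T,-T$ and no graded move applies to any of its members. Its members are then also called honest.

Whether a move applies depends only on the columns' heights, types, and arcs, and not on the free letters. The same is true of the effect of (M1)--(M5) on the arcs. From each pair of opposite honest classes, choose one to be \emph{positive}, by any rule that also ignores the free letters. The set of positive honest classes of shape $\nu$ is $\pH(\nu)$.
\end{definition}

\subsection{The relations}
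For $a\ge b$, let $\nY_{\triangleright(a,b)}\subseteq\nL^a\otimes\nL^b$ be the $R$-span of those of the following vectors whose columns have heights $a,b$:
\begin{itemize}
\item the difference of the two sides of any of (M1)--(M4);
\item $P(11)$, $P(12)-\delta^{-1}P(21)$, and $P(22)$, for each of the six forms of $P$;
\item $\col223\col111$.
\end{itemize}
This span is stable under the Chevalley generators by Lemma \ref{l calculus}(a), and under $\tau$ by \eqref{e tau}. Let $\nY_\triangleright\subseteq\nY$ be the sum, over all pairs of adjacent tensor factors $\nL^a\otimes\nL^b$, of the submodules $\cdots\otimes\nY_{\triangleright(a,b)}\otimes\cdots$. Define
\[
\nX_\nu^R=\nY/\nY_\triangleright,\qquad\nX_\nu=K\otimes_R\nX^R_\nu.
\]

\begin{remark}\label{r dictionary}
Here is the dictionary with \cite{BMS}; it is needed only to compare statements. Our columns are obtained from theirs by deleting the letters matched within a column. Thus their columns $1,2,3,4$, and likewise $123,124,134,234$, have $kl=11,12,21,22$. Their $12,32,34$ are our type $V$ columns $11,12,22$, and their $13,23,24$ are the type $W$ columns. They define the vector of a tabloid by Lusztig's tensor product of based modules. This agrees with our definition by the theorem of \cite{FK} that the dual canonical basis of a tensor product of irreducible $U_q(\mathfrak{sl}_2)$-modules consists of the nonzero images of the $c_{\h k}$.

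The relations and moves are those drawn in \cite[\S\S15.2--15.3]{BMS}. Classes are defined there as the strong components of the graph of all moves on signed scaled tabloids. This agrees with Definition \ref{d honest} because $P(12)\to P(21)$ raises the degree, as we are about to see. Their rule for positivity inspects only the arcs between blocks three and two.
\end{remark}

Suppose that a tabloid $T$ contains $P(kk')$ in adjacent columns, with $kk'\ne21$. We \emph{pinch} these columns by applying $e$ to the legs carrying $k$ and $k'$ (in height two, disregard the arc between these legs). Call the result $T^\circ$. By Lemma \ref{l calculus}(b), pinching affects only the curve $\gamma$ through the two columns, in one of three ways.
\begin{enumerate}[label=(P\arabic*)]
\item If $\gamma$ has no other column, then it is open with end letters $k,k'$. If $k=k'$, then $T^\circ=0$. Otherwise $\gamma$ closes up.
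\item If $\gamma$ is closed and has exactly one other column, then that column has height two and acquires the word $21$. So $T^\circ=0$.
\item In all other cases the two columns split off as a closed curve, and $\gamma$ bypasses them, keeping its ends and end letters.
\end{enumerate}
In particular, $\deg T^\circ>\deg T$ whenever $T^\circ\ne0$. When $kk'=12$, pinching simply replaces $P(12)$ by $P(21)$.

\begin{lemma}\label{l relations}
The module $\nY_\triangleright$ is spanned over $R$ by the following elements:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $T-T'$, where the signed tabloid $T'$ is obtained from $T$ by one of \textup{(M1)--(M4)};
\item $T-\delta^{-1}T^\circ$, for any pinch of a tabloid $T$;
\item the tabloids containing $\col223\col111$ in adjacent columns.
\end{enumerate}
\end{lemma}
\begin{proof}
The two sides of (M2) are the images of $v_k\otimes w_l$ under two maps $f,f'\colon V\otimes W\to\nL^2\otimes\nL^1$, each of which inserts a copy of $c$. Tensor $f-f'$ with the identity on the other factors of $\nY$. The source of the resulting map has a basis of images of vectors $c_{\h k}\otimes c_{\h l}$, just as $\nY$ does. By \eqref{e insert}, this basis is sent to the differences $T-T'$ given by (M2). The same argument applies to (M3), (M4), and (R3), and also to (M1), where nothing is inserted.

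The three vectors involving a given $P$ span the image of $p\circ(1-\delta^{-1}e)$, where $p\colon c_{kk'}\mapsto P(kk')$ again inserts a copy of $c$. Tensor this map with the identity. It kills a basis vector with $kk'=21$, and it sends the others to the elements (R2).
\end{proof}

\subsection{Honest classes span}
For $n\ge1$, consider the closed curve
\[
O_n=\col223\,\underbrace{\col{\cdot}{12}2\cdots\col{\cdot}{12}2}_{n}\,\col111.
\]
Apply (M2) at its right end, carry the resulting type $V$ column to the left by (M1), and apply (M3). This shows that
\begin{equation}\label{e loop}
T\equiv-T\quad\text{whenever $T$ contains $O_n$ in consecutive columns.}
\end{equation}

\begin{proposition}\label{p span}
The following hold in $\nX_\nu^R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Equivalent signed tabloids are equal.
\item For any tabloid $T$, either $T=0$ or $\hat T=\pm\delta^m\hat T'$ with $m\ge0$ and $T'$ honest. Here $\deg T'\ge\deg T$, and on each side of the axis $T'$ has at most as many free legs as $T$.
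\end{enumerate}
\end{proposition}
\begin{proof}
For (a), only (M5) needs attention. Let $Z$ be the tabloid with $\col k2j\col21j\col1lj$ in place of the three columns of the move. Pinching the first two of these gives $I_j\col klj$, and pinching the last two gives $\col klj I_j$. By (R2), both results equal $\delta Z$.

We prove (b) by downward induction on degree. There is nothing to do if $T$ is honest. If $T\equiv-T$, then $T=0$ by (a). So we may assume that a graded move applies to $T$ itself. If it is (G2) with $m=0$, then $T=0$ by (R3). If it is (G2) with $m>0$, then up to (M4), $T$ is obtained by $m$ pinches from a tabloid containing $O_{2m}$, so $T=0$ by \eqref{e loop}. If it is (G1), then $T=\delta^{-1}T^\circ$. Hence either $T=0$ or
\[
\hat T=\delta^{\deg T^\circ-\deg T-1}\,\widehat{T^\circ},
\]
and the inductive hypothesis applies to $T^\circ$.
\end{proof}

From now on, an element of $\pH(\nu)$ stands for the common image in $\nX^R_\nu$ of the scaled versions of its members. We abbreviate this family of vectors by $B$.

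\section{The curves of an honest tabloid}\label{s honest}
This section is purely combinatorial. We show that the curves of an honest tabloid are short and that they determine its class. The shape $\nu$ is allowed to vary.

\subsection{Removing invariants}
\begin{lemma}\label{l insert}
Let $T^+$ be obtained from a signed tabloid $T$ by inserting an invariant $I_j$ anywhere in block $j$. The class of $T^+$ depends only on $j$ and the class of $T$. If $T^+$ is honest, then so is $T$.
\end{lemma}
\begin{proof}
An invariant can be carried to any place in its block, by (M5) if $j\ne2$, and by (M4) and (M1) if $j=2$. Now suppose that some move applies to $T$. Unless it is (G2) and $j=2$, we can put the invariant at an end of its block where it does not separate the columns involved, and the same move then applies to $T^+$. In the excepted case, put the invariant at either end of block two, and (G2) applies again. Both claims follow.
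\end{proof}

A \emph{core} is an honest signed tabloid such that no member of its class contains an invariant. By the lemma and induction on the number of columns, every honest tabloid is equivalent to a core with some invariants inserted.

\subsection{The structure of cores}
A \emph{bridge} is a piece of a curve that runs from block three to block one with itinerary $\h{31}$ or $\h{321}$. Its arcs lie on one side of the axis, and every leg of block two on that side is on one of these arcs or enclosed by one. Therefore
\begin{equation}\label{e bridge}
\text{block two has no free leg on the same side as a bridge.}
\end{equation}

\begin{lemma}\label{l core}
In a core the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No arc has both ends in the same block.
\item Block two is joined to each of blocks one and three by at most one arc. A $\h2$ in an itinerary can be exchanged with either neighbor by degree-preserving moves that change no other itinerary.
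\item All bridges lie on the same side of the axis.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that the legs enclosed by an arc are matched among themselves, and note that anything equivalent to a core is a core.

(a) If there is such an arc, an innermost one encloses no legs. In blocks one and three, its two columns are then adjacent. In block two, any columns between them have the other type, so (M1) makes them adjacent. They now form some $P(kk')$. This is an invariant or admits (G1), and both are excluded.

(b) By (a), the arcs between blocks two and one on a given side match the last legs of block two with the first legs of block one. We can use (M1) to make the two columns of an innermost such arc adjacent, and then (M2) applies to them. Suppose there is a second arc between these blocks. We may take it to be the next arc on the same side or the innermost arc on the other side. The two arcs then form a piece $\h{121}$ or $\h{212}$ of a curve, and (M2) produces $\h{11}$ or $\h{22}$, contrary to (a). The same argument with (M3) handles block three.

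(c) Suppose there are bridges on both sides. By \eqref{e bridge}, all $2n_2$ legs of block two lie on arcs, so $n_2\le1$ by (a) and (b). By (a), the innermost bridge on each side joins the last column of block three to the first column of block one. If $n_2=0$, these two columns admit (G2). If $n_2=1$, the three columns form $O_1$, possibly after (M2), and \eqref{e loop} applies. Either way the tabloid is not honest.
\end{proof}

For any curve $\gamma$, let $S(\gamma)\subseteq\{\h1,\h2,\h3\}$ be the set of heights that occur an odd number of times in its itinerary. The \emph{profile} of an open curve is the pair $(S(\gamma),s)$, where $s$ is the side of the axis on which $\gamma$ starts.

\begin{proposition}\label{p honest}
Let $T$ be an honest tabloid.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every closed curve of $T$ has itinerary $\h{11}$, $\h{22}$, or $\h{33}$, and no open curve visits a block twice.
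\item If $T$ has equally many free legs on the two sides, then no curve visits both block one and block three.
\item Up to sign, the class of $T$ is determined by its shape, its weight, and the multiset of profiles of its open curves.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{e slide}, it suffices to prove (a) and (b) for a core.

(a) By Lemma \ref{l core}(b), a $\h2$ can slide freely along its curve. So by Lemma \ref{l core}(a), an itinerary contains at most one $\h2$, and its $\h1$'s and $\h3$'s alternate. Consecutive bridges of a curve lie on opposite sides, so by Lemma \ref{l core}(c) a curve contains at most one bridge. Hence it visits no block twice. A closed curve would have to cross the axis a positive even number of times, and so would contain two bridges. Thus a core has no closed curves.

(b) Suppose there is a bridge, say below the axis. Its curve has both ends above. A curve with both ends below would either consist of one type $W$ column or contain a bridge above the axis. These are excluded by \eqref{e bridge} and Lemma \ref{l core}(c). So there are more free legs above than below.

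(c) By (a), the profiles and $n_4$ determine the shape of a core of $T$, and hence the number of inserted invariants of each height. By Lemma \ref{l insert}, we may therefore assume that $T$ is a core. In every itinerary of length at least two that contains a $\h2$, slide the $\h2$ into second place. The arcs of each curve now lie on the side opposite to its start, and its profile tells us which blocks they join and the type of its height-two column.

So on each side we know the number of legs in each block and the number of arcs between any two blocks. Since arcs neither cross nor enclose free legs, the legs on that side come in the following order, where $\to j$ denotes the legs joined to block $j$:
\begin{equation}\label{e order}
\underbrace{\text{free},\ \to1,\ \to2}_{\text{block }3},\qquad
\underbrace{\to3,\ \text{free},\ \to1}_{\text{block }2},\qquad
\underbrace{\to2,\ \to3,\ \text{free}}_{\text{block }1}.
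\end{equation}
This determines the arcs, and the weight determines the free letters. Only the interleaving of the type $V$ and type $W$ columns remains, and (M1) changes it at will.
\end{proof}

\section{A global crystal basis for $\nX_\nu$}\label{s basis}
We now construct the map $\Phi$, use it to compute the action of the Chevalley generators on $B$, and assemble the proof of the main theorem.

\subsection{The monomial of a tabloid}
For a curve $\gamma$, let $N(\gamma)$ be the number of pairs of entries of its itinerary in which a $\h2$ comes before a $\h3$, not necessarily adjacent. Put $\epsilon(\gamma)=(-1)^{N(\gamma)}$. For a closed curve we use this sign only when $S(\gamma)=\varnothing$, and it is then well defined. Indeed, the numbers $m_2,m_3$ of $\h2$'s and $\h3$'s are even, rotating the itinerary by one step changes $N$ by $0$, $\pm m_2$, or $\pm m_3$, and reversing it replaces $N$ by $m_2m_3-N$.

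Take commuting variables $z_{S,s}$ indexed by the profiles with $S\ne\varnothing$, and set
\[
\phi(\gamma)=\begin{cases}
\epsilon(\gamma)\,z_{S,s}&\text{if $\gamma$ is open with profile $(S,s)$ and $S\neq\varnothing$},\\
\epsilon(\gamma)&\text{if $\gamma$ is open, $S(\gamma)=\varnothing$, and its end letters differ},\\
\epsilon(\gamma)\,\delta&\text{if $\gamma$ is closed and $S(\gamma)=\varnothing$},\\
0&\text{otherwise}.
\end{cases}
\]
Define an $R$-linear map $\Phi\colon\nY\to R[z_{S,s}]$ on tabloids by
\[
\Phi(T)=\delta^{n_4}\prod_{\gamma\text{ a curve of }T}\phi(\gamma).
\]
Let $o(T)$ be $n_4$ plus the number of all closed curves of $T$. Thus $\Phi(T)$ is either $0$ or $\pm\delta^{o(T)}$ times a monomial. (For four columns of height one, $o(T)$ is the modified degree that appears in an example in \cite[\S19.1]{BMS}.)

\begin{proposition}\label{p Phi}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
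\item The map $\Phi$ vanishes on $\nY_\triangleright$, so it is defined on $\nX_\nu^R$.
\item The family $B$ is an $R$-basis of $\nX_\nu^R$, and $\Phi$ is injective on each weight space.
\item For every tabloid $T$, the element $\delta^{-o(T)}T$ of $\nX^R_\nu$ is zero if $\Phi(T)=0$, and lies in $\pm B$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We check the elements of Lemma \ref{l relations}. By \eqref{e slide}, the move (M3) changes the sign of one factor $\phi(\gamma)$, and (M1), (M2), (M4) change none. So $\Phi$ kills (R1). A tabloid (R3) has a closed curve with $S=\{\h1,\h3\}$, so $\Phi$ kills it too.

For (R2) we need $\Phi(T^\circ)=\delta\,\Phi(T)$. In case (P1), either $\phi(\gamma)=0$ and $T^\circ=0$, or a factor $1$ is replaced by $\delta$. In case (P2), $\gamma$ is closed with $S(\gamma)=\{\h2\}$, and both sides vanish. In case (P3), two equal adjacent entries are deleted from the itinerary of $\gamma$. This changes neither $S(\gamma)$ nor $\epsilon(\gamma)$, and the new closed curve contributes $\delta$.

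(b) Let $T$ be honest. By Proposition \ref{p honest}(a), we have $o(T)=\deg T$, and $\Phi(\hat T)=\pm\prod z_{S,s}$, the product being over the profiles of the open curves. By Proposition \ref{p honest}(c), distinct members of $B$ of the same weight give distinct monomials. So $B$ is linearly independent. It spans by Proposition \ref{p span}.

(c) If $T=0$ in $\nX_\nu^R$, then $\Phi(T)=0$. Otherwise $T=\alpha b$ for some $b\in B$ and nonzero $\alpha\in R$, by Proposition \ref{p span}. Then $\Phi(T)$ is $\pm\alpha$ times a monomial, and so $\alpha=\pm\delta^{o(T)}$.
\end{proof}

\subsection{The Chevalley generators}
By Definition \ref{d honest}, changing the free letters of an element of $B$, while keeping its arcs, gives another element of $B$. So $B$ is a disjoint union of \emph{$V$-strings} $b_0,\dots,b_l$, where $b_n$ has upper free letters $1^{l-n}2^n$ and everything else is fixed. Put $b_{-1}=b_{l+1}=0$. The $W$-strings are defined in the same way, and what follows applies to them as well.

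\begin{proposition}\label{p action}
For every $V$-string $b_0,\dots,b_l$,
\begin{equation}\label{e action}
F_Vb_n=[l-n]\,b_{n+1}+\sum_{j=1}^{l-n-1}[j]\,f_{n,j},\qquad
E_Vb_n=[n]\,b_{n-1}+\sum_{j=1}^{n-1}[j]\,e_{n,j},
\end{equation}
where each $f_{n,j}$ and $e_{n,j}$ is zero or, up to sign, an element of $B$ with fewer than $l$ upper free legs.
\end{proposition}
\begin{proof}
Write $b_n=\pm\delta^{-o(T)}T$ with $T$ honest. Lemma \ref{l calculus}(a) gives \eqref{e action}, with each $f_{n,j}$ and $e_{n,j}$ of the form $\pm\delta^{-o(T)}T'$, where $T'$ is obtained from $T$ by joining two upper free legs.

Suppose these legs are the two ends of one curve $\gamma$. If $\gamma$ has a single column, then $T'=0$ already in $\nY$. If not, $T'$ is a tabloid, and it has a closed curve with $S\ne\varnothing$ by Proposition \ref{p honest}(a). So $\Phi(T')=0$, and $T'=0$ in $\nX_\nu^R$.

If the legs lie on different curves, then $o(T')=o(T)$, and Proposition \ref{p Phi}(c) applies. The bound on free legs comes from Proposition \ref{p span}(b).
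\end{proof}

\begin{figure}[ht]
\newcommand{\lowerpart}{%
\draw[gray] (-.5,0)--(4.5,0);
\draw[thick] (0,0) arc (180:360:2 and 1.3);
\draw[thick] (1,0) arc (180:360:.5 and .65);
\draw[thick] (2,0) arc (180:360:.5 and .65);
\foreach \x/\y in {0/3,1/3,2/2,3/1,4/1}
  {\node[circle,draw,fill=white,inner sep=.8pt] at (\x,0) {\tiny$\mathbf{\y}$};}}
\newcommand{\freelegs}[1]{\foreach \x in {#1} {\draw[thick] (\x,0)--(\x,1.2) node[above]{\scriptsize$1$};}}
\centering
\begin{tikzpicture}[scale=.6]
\begin{scope}
\freelegs{0,1,3,4}\lowerpart
\node at (2,-2) {$T$};
\end{scope}
\begin{scope}[xshift=6.3cm]
\freelegs{3,4}\draw[thick] (0,0) arc (180:0:.5 and .75);\lowerpart
\node at (2,-2) {$\cF_1T$};
\end{scope}
\begin{scope}[xshift=12.6cm]
\freelegs{0,4}\draw[thick] (1,0) arc (180:0:1 and .9);\lowerpart
\node at (2,-2) {$\cF_2T$};
\end{scope}
\begin{scope}[xshift=18.9cm]
\freelegs{0,1}\draw[thick] (3,0) arc (180:0:.5 and .75);\lowerpart
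\node at (2,-2) {$\cF_3T$};
\end{scope}
\end{tikzpicture}
\caption{The tabloid $T$ of Example \ref{ex action} and the three lower terms of $F_VT$. Each column is labeled by its height.}
\label{f curves}
\end{figure}

\begin{example}\label{ex action}
The tabloid $T=\col123\col123\col{\cdot}{12}2\col111\col111$ has two curves, with itineraries $\h{31}$ and $\h{321}$; see Figure \ref{f curves}. In $\cF_2T$ the second curve closes up, so this term vanishes. The tabloids $\cF_1T$ and $\cF_3T$ each have one curve, with itineraries $\h{12331}$ and $\h{31123}$. Both have $S=\{\h2\}$, and their signs are $+1$ and $-1$. Hence, in $\nX_\nu$,
\[
F_VT=[4]\,\cF_4T+([1]-[3])\,\delta^{-2}\,I_3\col{11}{\cdot}2I_1,
\]
in agreement with the structure constants found in \cite[\S17.2]{BMS}.
\end{example}

\subsection{The main theorem}
Let $\nX_\nu^{\bA}\subseteq\nX_\nu$ be the $\bA$-span of all scaled tabloids. Let $(\nX_\nu)_h$ be the $K$-span of the tabloids of degree at least $h$. It is a $\Uqt$-submodule, since the Chevalley generators remove no arcs and $\tau$ preserves degree. Put $\gr\nX_\nu=\bigoplus_h(\nX_\nu)_h/(\nX_\nu)_{h+1}$, and for $b\in B$ of degree $h$, let $\grin(b)$ be its image in the $h$-th summand. Finally, let $g_{+\lambda\nu}$ and $g_{-\lambda\nu}$ be the multiplicities of $M_\nu$ in $S^2M_\lambda$ and $\Lambda^2M_\lambda$. The following is the full version of Theorem \ref{t intro}.

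\begin{theorem}\label{t main}
Let $\nu$ be a partition with at most four parts, and let $B=\pH(\nu)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The module $\nX_\nu^R$ is free over $R$ with basis $B$. In particular, $\dim_K\nX_\nu=\dim_\QQ\nX^R_\nu|_{q=1}$.
\item As a $U^\tau$-module, $\nX_\nu^R|_{q=1}$ is isomorphic to the Schur module $X_\nu$.
\item For every $h$, the elements of $B$ of degree at least $h$ form an $\bA$-basis of $\nX_\nu^{\bA}\cap(\nX_\nu)_h$.
\item Both $(\nX_\nu,B)$ and $(\gr\nX_\nu,\grin(B))$ are upper based $\Uqt$-modules.
\item The number of highest weight elements of $B$ of weight $(\lambda,\mu)$ is $g_{\lambda\mu\nu}$.
\item If $b\in B$ is highest weight of weight $(\lambda,\lambda)$, then $\tau b=(-1)^{\nu_3+a(b)}b$, where $a(b)$ is the number of arcs between blocks three and two in any tabloid representing $b$. The number of such $b$ with $\tau b=\pm b$ is $g_{\pm\lambda\nu}$.
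\end{enumerate}
\end{theorem}

\begin{remark}
Statement (iv) combines parts (iv)--(vi) of the theorem in \cite[\S15.7]{BMS}, and (v), (vi) are its parts (vii), (viii). In parts (i) and (ii), \cite{BMS} specializes an $\bA$-module presented by scaled tabloids and scaled canonical bases of the relation modules. The scaling factors are powers of $\delta$, so that module becomes $\nX^R_\nu$ over $R$ and has the same specialization at $q=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t main}]
Statement (i) is Proposition \ref{p Phi}(b).

\smallskip
Statement (ii): here all modules are taken at $q=1$. We use the presentation of Schur modules from \cite{ABW} (see \cite[\S2.1]{Weyman}). It says that $X_\nu$ is the quotient of $\bigotimes_i\Lambda^{\nu_i'}X$ by the sum, over adjacent factors $\Lambda^aX\otimes\Lambda^bX$, of the submodules $\cdots\otimes J_{a,b}\otimes\cdots$, where $J_{a,b}$ is the kernel of the projection of $\Lambda^aX\otimes\Lambda^bX$ onto the Schur module with columns $a,b$. It therefore suffices to identify $\nL^j$ with $\Lambda^jX$ and $\nY_{\triangleright(a,b)}$ with $J_{a,b}$.

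Write $N_l^\pm$ for $S^lV\otimes S^lW$ with $\tau$ acting by $\pm$ the flip. For $l\neq m$, write $N_{lm}$ for $(S^lV\otimes S^mW)\oplus(S^mV\otimes S^lW)$. These are pairwise nonisomorphic irreducibles. The flip has determinant $-1$ on $X$, and $\Lambda^3X\cong X^*\otimes\Lambda^4X$, with $X^*\cong X$ up to twist. Hence $\Lambda^jX$ is $N_1^+,N_{20},N_1^-,N_0^-$ for $j=1,2,3,4$, and so is $\nL^j$. By the Clebsch--Gordan rule,
\begin{align*}
N_1^\alpha\otimes N_1^\beta&\cong N_2^{\alpha\beta}\oplus N_{20}\oplus N_0^{\alpha\beta},\\
N_1^\alpha\otimes N_{20}&\cong N_{31}\oplus N_1^+\oplus N_1^-,\\
N_{20}\otimes N_{20}&\cong N_{40}\oplus N_{20}\oplus N_2^+\oplus N_2^-\oplus N_0^+\oplus N_0^-.
\end{align*}
These are multiplicity-free, so a submodule of $\Lambda^aX\otimes\Lambda^bX$ is determined by its isomorphism type. By Pieri's rule, $J_{a,b}\cong\Lambda^{a+1}X\otimes\Lambda^{b-1}X$. Thus $J_{4,b}=0$ and
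\[
J_{1,1}\cong J_{3,3}\cong N_{20},\quad J_{2,1}\cong J_{3,2}\cong N_1^-,\quad J_{3,1}\cong N_0^-,\quad J_{2,2}\cong N_2^-\oplus N_{20}\oplus N_0^-.
\]
On the other hand, the relations involving $P$ span a copy of $N_{20}$ in each height. By \eqref{e tau}, the relations from (M1), (M2), (M3), (M4) span $N_2^-,N_1^-,N_1^-,N_0^-$, respectively, and $\col223\col111$ spans $N_0^-$. The two lists agree.

\smallskip
Statement (iii): by Proposition \ref{p span}(b), $\nX_\nu^{\bA}=\bA B$, and $(\nX_\nu)_h$ is the $K$-span of the elements of $B$ of degree at least $h$. Now use (i).

\smallskip
Statement (iv): we check Definition \ref{d based} for $(\nX_\nu,B)$. Condition (a) is clear, and (c) follows from \eqref{e action}. The divided powers preserve the $\bA$-span of the tabloids in $\nY$ and do not lower degree. They therefore preserve the $\bA$-span of the scaled tabloids, whose image is $\bA B$. This is (b).

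For (d), let $b_0,\dots,b_l$ be a $V$-string. By \eqref{e action}, $E_Vb_0=0$. Put $u_0=b_0$ and define $u_n$ by \eqref{e string}. Let $L_l$ be the $K_\infty$-span of the elements of $B$ with at most $l$ upper free legs. We claim that
\[
u_n-b_n\in q^{-1}L_l.
\]
Assume this for some $n<l$, and note that $[j]/[l-n]\in q^{-1}K_\infty$ for $0\le j<l-n$. An element of $B\cap L_l$ with the weight of $b_n$ has at most $l-n$ upper free $1$'s, so by \eqref{e action} the operator $F_V/[l-n]$ takes it into $L_l$. The same operator takes $b_n$ into $b_{n+1}+q^{-1}L_l$. This proves the claim for $n+1$. Since $K_\infty$ is local, the $u_n$ from all $V$-strings form a $K_\infty$-basis of $L$ congruent to $B$ modulo $q^{-1}L$. The operators $\tilde E_V,\tilde F_V$ shift the $u_n$ by definition, and the same argument applies to $W$. This gives (d), and shows that the highest weight elements are those whose free letters are all $1$.

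For (e), the list of moves is symmetric under $T\mapsto\bar T$, so $\tau B\subseteq\pm B$. Let $b=\pm\hat T$ be highest weight of weight $(\lambda,\lambda)$. Then $T$ has equally many free legs on the two sides. By Proposition \ref{p honest}(a) and (b), each open curve either has itinerary $\h2$, or runs from top to bottom with itinerary $\h1$, $\h3$, $\h{12}$, $\h{21}$, $\h{23}$, or $\h{32}$. The curves of the first kind must be equally numerous on the two sides. Passing to $\bar T$ exchanges their sides and reverses the itineraries of the second kind, which changes $\epsilon$ only for $\h{23}$ and $\h{32}$. So $\Phi(\bar T)=(-1)^{a(b)}\Phi(T)$. As $T$ and $\bar T$ have the same weight, Proposition \ref{p Phi}(b) and \eqref{e tau} give
\begin{equation}\label{e sign}
\tau b=(-1)^{\nu_3+a(b)}\,b.
\end{equation}

By (iii), $\grin(B)$ is a basis of $\gr\nX_\nu$. The matrix of an element of $\Uqt$ in this basis is its matrix in $B$ with the entries between different degrees replaced by zero. Degree is constant along strings. So (a)--(c), \eqref{e action}, \eqref{e sign}, and $\tau B\subseteq\pm B$ carry over to $\gr\nX_\nu$, and (d) follows from \eqref{e action} as before.

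\smallskip
Statement (v): by (i) and (ii), $B$ specializes to a weight basis of $X_\nu$. Varying the free letters of a highest weight element of weight $(\lambda,\mu)$ gives a subset of $B$ whose character is that of the $GL_2\times GL_2$-irreducible of highest weight $(\lambda,\mu)$. These subsets are the crystal components, and they partition $B$. So there are $g_{\lambda\mu\nu}$ of them for each $(\lambda,\mu)$.

\smallskip
Statement (vi): the formula is \eqref{e sign}. The highest weight elements of weight $(\lambda,\lambda)$ are killed by $E_V$ and $E_W$, so by (v) they specialize to a basis of the highest weight vectors of this weight in $X_\nu=\Hom_{\cS_r}(M_\nu,X^{\otimes r})$. By Schur--Weyl duality, that space is $\Hom_{\cS_r}(M_\nu,M_\lambda\otimes M_\lambda)$, with $\tau$ flipping the two factors $M_\lambda$. Its eigenspaces have dimensions $g_{\pm\lambda\nu}$.
\end{proof}

\section{A generating function for two-row Kronecker coefficients}\label{s formula}
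We finish by listing the possible systems of curves. This recovers the eight families of crystal components of \cite[\S17.1]{BMS}, and with them a positive formula, here written as a generating function.

\begin{corollary}
For partitions $\lambda,\mu,\nu$ of $r$ with at most two, two, and four parts, $g_{\lambda\mu\nu}$ is the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}y_V^{\lambda_1-\lambda_2}y_W^{\mu_1-\mu_2}$ in
\[
\frac{\dfrac{(1+x_1x_2y)(1+x_2x_3y)}{(1-x_2y_V^2)(1-x_2y_W^2)}+\displaystyle\sum_{s\in\{V,W\}}\frac{x_1x_3y_s^2\,(1+x_2)}{(1-x_1x_3y_s^2)(1-x_2y_s^2)}}
{(1-x_1^2)(1-x_2^2)(1-x_3^2)(1-x_1y)(1-x_3y)},\qquad y=y_Vy_W.
\]
\end{corollary}
\begin{proof}
By Proposition \ref{p honest}, a highest weight element of $B$ is determined by its shape and the profiles of its open curves. Give a curve a factor $x_j$ for each column of height $j$, and a factor $y_V$ or $y_W$ for each upper or lower end. The denominator accounts for the invariants and for the curves $\h1$ and $\h3$.

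The remaining curves are restricted by Lemma \ref{l core} and \eqref{e bridge}. If there is no bridge, there can be any number of curves $\h2$ on each side, at most one curve with $S=\{\h1,\h2\}$, and at most one with $S=\{\h2,\h3\}$. This is the first term of the numerator. If there are bridges, they all lie on one side, and at most one of their curves visits block two. Any other curve that visits block two is then a curve $\h2$ on the opposite side, since otherwise its $\h2$ could be slid to an end on the side of the bridges, contrary to \eqref{e bridge}. This gives the sum over $s$.

Conversely, given such a list of curves, the arrangement \eqref{e order} produces a tabloid $T$ with exactly these open curves. Insert the invariants and make all free letters $1$. Then $\Phi(T)\ne0$, so by Proposition \ref{p Phi}, $T$ is a multiple of an element of $B$ with the same weight and the same profiles. That element has the same free legs as $T$, so it is highest weight. Now apply Theorem \ref{t main}(v).
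\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS}
B. Adsul, M. Sohoni, and K. V. Subrahmanyam,
\emph{Quantum deformations of the restriction of $GL_{mn}(\mathbb{C})$-modules to $GL_m(\mathbb{C})\times GL_n(\mathbb{C})$},
arXiv:0905.0094 (2009).

\bibitem{ABW}
K. Akin, D. A. Buchsbaum, and J. Weyman,
\emph{Schur functors and Schur complexes},
Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{BMS}
J. Blasiak, K. D. Mulmuley, and M. Sohoni,
\emph{Geometric complexity theory IV: nonstandard quantum group for the Kronecker problem},
Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1109; arXiv:cs/0703110.

\bibitem{BOR}
E. Briand, R. Orellana, and M. Rosas,
\emph{Quasipolynomial formulas for the Kronecker coefficients indexed by two two-row shapes},
Proceedings of FPSAC 2009, Discrete Math. Theor. Comput. Sci. Proc. AK (2009), 241--252.

\bibitem{FX}
J. Fei and C. Xue,
\emph{A polyhedral formula for $n\times2\times2$ Kronecker coefficients via cluster algebras},
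arXiv:2607.25201 (2026).

\bibitem{FK}
I. B. Frenkel and M. G. Khovanov,
\emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$},
Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem{Green}
R. M. Green,
\emph{Generalized Temperley--Lieb algebras and decorated tangles},
J. Knot Theory Ramifications \textbf{7} (1998), 155--171.

\bibitem{GKX}
P. L. Guo, M. Kang, and R. Xiong,
\emph{Colored tableaux and Kronecker coefficients},
arXiv:2612.26919 (2026).

\bibitem{Kas}
M. Kashiwara,
\emph{Global crystal bases of quantum groups},
Duke Math. J. \textbf{69} (1993), 455--485.

\bibitem{Kau}
L. H. Kauffman,
\emph{State models and the Jones polynomial},
Topology \textbf{26} (1987), 395--407.

\bibitem{LP}
A. Lauda and G. Panova,
\emph{Two-row Kronecker coefficients via Gaussian forests},
arXiv:2612.11653 (2026).

\bibitem{Le}
T. T. Q. L\^e,
\emph{Triangular decomposition of skein algebras},
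Quantum Topol. \textbf{9} (2018), 591--632.

\bibitem{MS}
P. Martin and H. Saleur,
\emph{The blob algebra and the periodic Temperley--Lieb algebra},
Lett. Math. Phys. \textbf{30} (1994), 189--206.

\bibitem{RW}
J. B. Remmel and T. Whitehead,
\emph{On the Kronecker product of Schur functions of two row shapes},
Bull. Belg. Math. Soc. Simon Stevin \textbf{1} (1994), 649--683.

\bibitem{Rosas}
M. H. Rosas,
\emph{The Kronecker product of Schur functions indexed by two-row shapes or hook shapes},
J. Algebraic Combin. \textbf{14} (2001), 153--173.

\bibitem{Weyman}
J. Weyman,
\emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
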